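\documentclass{article}

\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dic}{\vec\chi}
\newcommand{\diomega}{\vec\omega}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\Forb}{Forb}
\DeclareMathOperator{\lex}{lex}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\code}{code}
\let\le\leqslant
\let\ge\geqslant

\title{Heroic Sets of Tournaments are Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

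\begin{document}

\maketitle

\begin{abstract}
A set of tournaments is heroic if the tournaments containing none of its members have bounded dichromatic number. Berger et al.\ characterised the heroic sets of size one, and Kim asked for a characterisation of all finite heroic sets. We prove that no algorithm recognises them. In fact, there is a fixed finite set $\cH_0$ for which it is undecidable, given a tournament $H$, whether $\cH_0\cup\{H\}$ is heroic.

The same holds if the dichromatic number only has to be bounded by a function of the clique number. Thus the Gy\'arf\'as--Sumner conjecture has no effective analogue for finite sets of tournaments. We also obtain the corresponding theorem for ordered graphs with finitely many forbidden subgraphs.
\end{abstract}

\tableofcontents

\section{Introduction}

The \emph{dichromatic number} $\dic(T)$ of a tournament $T$ is the least number of transitive subtournaments needed to cover its vertices. Every ordering of $V(T)$ defines a \emph{backedge graph}, whose edges are the arcs that point backward, and $\dic(T)$ is also the least chromatic number of a backedge graph. The \emph{clique number} $\diomega(T)$ is the least clique number of a backedge graph \cite{AACL,Kim,NSS}.

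For a set $\cH$ of tournaments, let $\Forb(\cH)$ be the class of tournaments with no subtournament isomorphic to a member of $\cH$. The set $\cH$ is \emph{heroic} if $\dic$ is bounded on $\Forb(\cH)$. It is \emph{$\dic$-bounding} if $\dic$ is bounded on $\Forb(\cH)$ by a function of $\diomega$. Which finite sets have these properties?

\medskip

For graphs and induced subgraphs, the conjecture of Gy\'arf\'as \cite{Gyarfas} and Sumner \cite{Sumner} gives short answers: a finite set should be $\chi$-bounding exactly when it contains a forest, and heroic exactly when it contains a forest and a complete graph.

For tournaments, Berger et al.\ \cite{heroes} found all heroic sets of size one. Kim \cite{Kim} asked for the finite heroic sets, and Kim and Kim \cite{KimKim} gave necessary conditions. Aboulker, Aubian, Charbit, and Lopes \cite{AACL} conjectured that a single tournament is $\dic$-bounding exactly when one of its backedge graphs is a forest. Aubian and Coulomb \cite{AC} refuted this, together with two conjectures of Kim on heroic sets, and asked what the right characterisations are. Meanwhile, Crew, Fan, Koerts, Moore, and Spirkl \cite{Crew} determined all sets whose exclusion bounds the clique number, which reduces Kim's problem to tournaments of bounded clique number.

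We show that, for finite sets, neither question has an answer that an algorithm could check. The difficulty is already present in tournaments of clique number two.

\begin{theorem}\label{thm:main}
There are a finite set $\cH_0$ of tournaments and a computable sequence of tournaments such that every term $H$ of the sequence satisfies one of the following, and it is undecidable which:
\begin{enumerate}[(i)]
\item $\cH_0\cup\{H\}$ is heroic;
\item $\Forb(\cH_0\cup\{H\})$ contains tournaments with clique number $2$ and arbitrarily large dichromatic number.
\end{enumerate}
\end{theorem}

Each of these tournaments $H$ has a backedge graph that is a disjoint union of paths.

\begin{corollary}\label{cor:main}
For some integer $k$, it is undecidable whether a set of at most $k$ tournaments is heroic, and undecidable whether it is $\dic$-bounding. Moreover, no computable function of $\cH$ bounds $\dic$ on $\Forb(\cH)$ for all heroic sets $\cH$ of size at most $k$.
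\end{corollary}

Our $k$ is very large, so this does not settle the questions of \cite{AC} about one or two tournaments.

\medskip

Most of the proof concerns ordered graphs. Axenovich, Rollin, and Ueckerdt \cite{ARU} began the study of which forbidden ordered subgraphs bound the chromatic number; see \cite{GKL} for recent progress. For finite sets we obtain the following.

\begin{theorem}\label{thm:ordered}
There is a finite set $\cF_0$ of ordered graphs such that it is undecidable, given a disjoint union $P$ of two increasing paths, whether the ordered graphs with no subgraph in $\cF_0\cup\{P\}$ have bounded chromatic number.
\end{theorem}

Kun and Ne\v set\v ril \cite{KunNes} encoded computation in forbidden ordered graphs for a different problem, that of ordering a given input graph. Here there is no input graph: large chromatic number alone must force a computation to appear. Finitely many labels on vertices or edges cannot store it, since one label would already carry a subgraph of large chromatic number.

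We store information in the way two increasing paths interleave. In Section~\ref{sec:machine}, we describe a process that simulates a Turing machine and whose rules remain true when participants are deleted. In Section~\ref{sec:local}, we impose local conditions under which every ordered graph of large chromatic number runs this process with many participants. In Section~\ref{sec:host}, we build graphs of large chromatic number that satisfy these conditions. Section~\ref{sec:tournaments} passes to tournaments, and Section~\ref{sec:open} lists some questions.

\section{Definitions and Notations}

We write $[n]=\{1,\dots,n\}$. A \emph{factor} of a word is a block of consecutive letters. A bar denotes the opposite of a sign, or the reverse of a linear order.

\paragraph{Ordered graphs}
An \emph{ordered graph} is a finite graph with a linear order $<$ on its vertices. Containment preserves the order, and subgraphs are not induced unless we say so. We write $[a,b]$ for the set of vertices $v$ with $a\le v\le b$. If $uv$ is an edge and $u<v$, then $v$ is a \emph{successor} of $u$, and $u$ is a \emph{predecessor} of $v$. A path $v_0\cdots v_j$ has \emph{length} $j$, and is \emph{increasing} if $v_0<\dots<v_j$. The next lemma is the standard bound for iterated line digraphs.

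\begin{lemma}\label{lem:line}
Suppose the increasing paths of length $j$ in $G$ are coloured with $k$ colours so that, for every increasing path $v_0\cdots v_{j+1}$, the paths $v_0\cdots v_j$ and $v_1\cdots v_{j+1}$ have different colours. Then $\chi(G)$ is bounded by a function of $j$ and $k$.
\end{lemma}
\begin{proof}
For $j=0$ this is clear. Otherwise, colour each increasing path of length $j-1$ by the set of colours of the paths of length $j$ that end with it. This satisfies the hypothesis for $j-1$ with $2^k$ colours.
\end{proof}

\paragraph{Tournaments}
We write $X\Ra Y$ if all arcs between $X$ and $Y$ go from $X$ to $Y$. For an ordered graph $G$, we denote by $T(G)$ the tournament with backedge graph $G$: for $u<v$, it has the arc $vu$ if $uv\in E(G)$, and the arc $uv$ otherwise. We use two known results.

\begin{proposition}[Nguyen, Scott, \& Seymour \cite{NSS}]\label{prop:NSS}
Every ordered graph $G$ satisfies $\chi(G)\le\omega(G)\cdot\dic(T(G))$.
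\end{proposition}

\begin{theorem}[Crew, Fan, Koerts, Moore, \& Spirkl \cite{Crew}]\label{thm:Crew}
There are integers $c_0$ and $\ell_0$ such that every tournament with clique number at least $c_0$ has a subtournament with at most $\ell_0$ vertices and clique number at least $3$.
\end{theorem}

\section{A Computation that Survives Deletion}\label{sec:machine}

Consider a deterministic Turing machine with a one-way infinite tape, started on the first cell of a blank tape. We require that it never halts, never leaves the tape, visits every cell, and is in its starting state only at time $0$. The \emph{content} of a cell is its symbol, together with the state if the head is there. The \emph{trace} is the sequence of contents of the first cell at times $0,1,2,\dots$. A \emph{query} is a non-empty finite word of contents in which the starting state does not appear.

We fix a machine for which it is undecidable whether a query is a factor of the trace. To obtain one, let the machine enumerate a non-recursive, recursively enumerable set $W$ of positive integers. For each $x$ produced, it marks cell $x+1$, goes to the first cell, enters a state reserved for this moment, and walks straight to the mark and back. Then $x\in W$ if and only if the trace has a factor made of a content with the reserved state, then $2x-1$ contents without the head, then a content with the head.

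\subsection{Configurations and steps}

A \emph{configuration} on $n$ agents is an $s$-tuple of linear orders of $\{0,1,\dots,n\}$, where $s$ is a constant fixed by the description below. The \emph{agents} are $1,\dots,n$.

One order encodes a set of agents, namely those placed before $0$. Two orders encode a partition of $\{0,\dots,n\}$: list the parts in the same way in both, and order each part in opposite ways. Two elements are then in the same part exactly when the orders disagree on them. Five orders encode a tree rooted at $0$. One gives the set of agents of odd depth. Two give the \emph{even partition}, into the components formed by the edges whose parent end has even depth, and two give the \emph{odd partition}, defined likewise. Then $p$ is the \emph{parent} of an agent $q$ exactly when their depths have different parities and they share a part of the partition named after the parity of $p$.

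In a configuration, five orders encode a tree, one encodes the set of agents that are \emph{on} (the others are \emph{off}; this is their \emph{status}), and for each content one order encodes the agents holding it. We read these notions from an arbitrary configuration by the same formulas, so an agent might have no parent or several.

A configuration is \emph{well formed} if every agent holds exactly one content, and $0$ comes first in both orders of the odd partition and in the first order of the even partition. Every tree rooted at $0$ has such an encoding. Suppose that, in a well-formed configuration, $p$ is on, has parent $0$, and holds content $a$. Then the position of $p$ relative to $0$ is determined by $a$ in all $s$ orders. We record these positions as a vector $\code(a)\in\{+,-\}^s$, where $+$ means that $0$ comes first. An agent whose positions relative to $0$ are given by $\code(a)$ \emph{displays} $a$.

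A configuration is \emph{initial} if every agent is off and has parent $0$. It is \emph{final} if every agent is on.

\begin{definition}
A pair $(\sigma,\sigma')$ of well-formed configurations is a \emph{step} if the following hold.
\begin{enumerate}[(S1)]
\item If $q$ is off in $\sigma$, then in $\sigma'$ every agent $p<q$ keeps its status, and every agent $p\le q$ keeps its parents.
\item If $q$ is off in $\sigma$ and on in $\sigma'$, then in $\sigma'$ every agent greater than $q$ is off and has parent $q$. Moreover, in $\sigma'$ every agent that is on and has a parent $p$ holds a blank, with the head in the starting state if $p=0$, and without the head if $p\ne0$.
\item Suppose that in $\sigma$ some agent holds the head and a greater agent is on. Then all agents keep their status and parents. Moreover, whenever $p$ is a parent of $q$, $q$ is a parent of $q'$, and $q'$ is on, the content of $q$ in $\sigma'$ results from the contents of $p,q,q'$ in $\sigma$ by the rule of the machine. Here $p=0$ stands for the left end of the tape.
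\end{enumerate}
A \emph{run} is a finite sequence of configurations, from an initial one to a final one, in which consecutive terms form steps.
\end{definition}

Each rule is a universal statement about at most five agents. Hence, for $n\ge5$, a configuration is initial or final, or a pair is a step, if and only if this holds for all restrictions to $0$ and five agents (renumbered in order). This tolerance of deletions is in the spirit of lossy machines \cite{Mayr}.

\subsection{Runs simulate the machine}

\begin{lemma}\label{lem:counter}
For every $d\ge5$, there is a run on $d$ agents such that every query displayed by an agent in consecutive configurations is a factor of the trace.
\end{lemma}
\begin{proof}
Count from $0$ to $2^d-1$ in binary. Agent $p$ is on when the $p$-th most significant digit is $1$. Its parent is the greatest smaller agent that is on, or $0$ if there is none. Agents that are off hold a blank. For each non-zero value of the counter, use the agents that are on as a tape, and simulate the machine from time $0$ until the head first reaches the last of them. Then increment the counter, if possible.

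An increment turns on the last agent that is off and turns off all greater agents. So it satisfies (S1) and (S2), while (S3) is vacuous. The steps of a simulation satisfy all three rules too.

An agent displaying a query is, throughout, the first agent that is on. As the starting state does not appear in the query, the configurations concerned belong to a single simulation.
\end{proof}

\begin{lemma}\label{lem:start}
Every run on $n\ge5$ agents contains a configuration $\sigma$ with the following property. After any sequence of $t\le(n-3)/2$ steps starting from $\sigma$, agent $n$ is off, and agent $1$ is on and displays the content of the first cell at time $t$.
\end{lemma}
\begin{proof}
We claim that for each $q\in\{0,\dots,n-1\}$, there is a configuration of the run in which exactly the agents $1,\dots,q$ are on, and $p-1$ is a parent of $p$ for all $p\le q+1$. For $q=0$, take the first configuration. Given one for $q$, wait until $q+1$ next turns on, which must happen since the run ends in a final configuration. By (S1) and (S2), we obtain one for $q+1$.

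Let $\sigma$ be the configuration so obtained for $q=n-1$. By (S2), the agents $1,\dots,n-1$ hold the first $n-1$ cells at time $0$. We show by induction that after $t$ steps, statuses and parents are unchanged and the agents $1,\dots,n-1-t$ hold the corresponding cells at time $t$. Indeed, at time $t\le(n-3)/2$ the head is on a cell of index at most $t+1<n-1-t$, so (S3) applies to the next step.
\end{proof}

\section{Large Chromatic Number Forces a Computation}\label{sec:local}

\subsection{Local conditions}

Let $f=2s+18$ and $r=f+3$. The \emph{frame} of a vector $(\varepsilon_1,\dots,\varepsilon_{s+5})$ of signs is the following word of length $f$:
\[
+\,-\,+\,-\,+\,+\,+\,-\ \ \varepsilon_1\bar\varepsilon_1\ \varepsilon_2\bar\varepsilon_2\ \cdots\ \varepsilon_{s+5}\bar\varepsilon_{s+5}.
\]
Two disjoint increasing paths $a_0\cdots a_j$ and $b_0\cdots b_j$ are \emph{parallel} if $\max(a_t,b_t)<\min(a_{t+1},b_{t+1})$ for all $t<j$. Their \emph{sign at time $t$} is $+$ if $a_t<b_t$, and $-$ otherwise.

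A \emph{marking} of an ordered graph is a set of \emph{marked} vertices, each given one increasing path of length $r$ that starts at it, called its \emph{window}. Marked vertices $u<v$ are \emph{linked} if their windows are parallel and their signs at times $0,\dots,f-1$ form the frame of some vector $\varepsilon$. The link is \emph{initial} if $\varepsilon_1=+$, and \emph{final} if $\varepsilon_2=+$. We write $u\rhd v$ if $u<v$ are linked and $(\varepsilon_3,\varepsilon_4,\varepsilon_5)=(-,+,-)$. We write $u\unrhd v$ if $u\rhd v$ or $u=v$.

On a set of pairwise linked vertices, comparing windows at a fixed time gives a linear order. So on such a set $\rhd$ is a partial order, being an intersection of linear orders. Also, pairwise linked vertices $u,x_1,\dots,x_n$ \emph{carry} a configuration: $u$ plays the role of $0$, the $x_i$ are the agents, numbered from left to right, and the orders are read at the times of $\varepsilon_6,\dots,\varepsilon_{s+5}$.

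An \emph{N} is a quadruple $(x,u,x',u')$ of pairwise linked vertices on which the only relations are $u\rhd x$, $u\rhd x'$, and $u'\rhd x'$. Let $B$ be a bipartite graph with an \emph{upper} and a \emph{lower} side. A \emph{$B$-system} is a family $(X_p)_{p\in V(B)}$ of non-empty sets of marked vertices such that, for every path $p_1p_2p_3p_4$ of $B$ with $p_1$ lower, every element of $X_{p_1}\times X_{p_2}\times X_{p_3}\times X_{p_4}$ is an N. The \emph{spider} is the tree made of an upper vertex $o$, five neighbours $p_1,\dots,p_5$ of $o$, and one further neighbour of each $p_i$.

Lastly, for a set $X$ of vertices, let $X^+$ be the set of marked vertices in the smallest interval that contains the last vertex of every increasing path of length $f$ starting in $X$.

\begin{definition}\label{def:good}
An ordered graph is \emph{good} if the following hold for every marking.
\begin{enumerate}[(C1)]
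\item If $a<b$ have a common predecessor, then $[a,b]$ is stable, any two marked vertices in it form an initial link, and $a\rhd b$ if both are marked.
\item If $u<v<v'$, and $uv$ and $vv'$ are initial links, then so is $uv'$.
\item Let $y\ne y'$, let $u\rhd x$ be successors of $y$, and let $u\rhd x'$ be successors of $y'$. If $v\unrhd x$ and $v\unrhd x'$, and any two distinct vertices among $u,v,x,x'$ form an initial link, then $v\unrhd u$.
\item Let $(X_p)$ be a system for a path $p_0\cdots p_5$ with $p_1$ lower. Then no increasing path of length $f$ has both ends in the same set $X_p$. The links between consecutive sets are either all final or all non-final. In the second case, every element of $X_{p_1}^+\times X_{p_2}^+\times X_{p_3}^+\times X_{p_4}^+$ is an N.
\item Let $(X_p)$ be a system for the spider, and let $u\in X_o$ and $x_i\in X_{p_i}$ for $i\in[5]$ carry the configuration $\sigma$. If some link $ux_i$ is initial, then $\sigma$ is initial. If some link $ux_i$ is final, then $\sigma$ is final. If none is final, then any $u'\in X_o^+$ and $x_i'\in X_{p_i}^+$ are pairwise linked, the $x_i'$ are in the same order as the $x_i$, and the configuration $\sigma'$ they carry makes $(\sigma,\sigma')$ a step.
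\item If $a_0\cdots a_r$ and $b_0\cdots b_r$ are the windows of linked vertices and $2\le t<r$, then the interval with ends $a_t$ and $b_t$ is stable, and neither $a_tb_{t+1}$ nor $b_ta_{t+1}$ is an edge.
\end{enumerate}
\end{definition}

A violation remains a violation when vertices or edges are added. It is also witnessed by a bounded number of vertices, since membership in $X^+$ is witnessed by two paths of length $f$, and a system remains a system when its sets are replaced by non-empty subsets. So there is a finite set $\cF_0$ of ordered graphs, none of them good, such that every graph that is not good has an induced subgraph in $\cF_0$. The good graphs are then exactly those with no subgraph in $\cF_0$.

For a word $w=w_1\cdots w_k$ of contents, let $P_w$ be the union of two parallel paths of length $kf+3$ whose signs are the frames of
\[
(-,-,-,+,-,\code(w_1)),\quad\dots,\quad(-,-,-,+,-,\code(w_k)),
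\]
followed by $+-+-$.

\subsection{Finding the trace}

\begin{theorem}\label{thm:sound}
For every factor $w$ of the trace, every good graph of sufficiently large chromatic number contains $P_w$.
\end{theorem}

\begin{proof}
We may assume that $w$ consists of the first $k$ letters of the trace. Let $n=2k+3$, and let $G$ be good with large chromatic number. For every vertex with a successor, choose a successor from which the longest increasing path starts. Following these choices from $v$ gives a longest increasing path starting at $v$, which we call \emph{canonical}. Mark every vertex whose canonical path has length at least $r$, using the start of that path as its window.

Let $U$ be the set of vertices whose canonical path has length at least $kf+3$. The other vertices can be coloured by the lengths of their canonical paths, so $\chi(G[U])$ is large.

Let $\Gamma$ be the ordered graph on $U$ in which two vertices are adjacent if an increasing path of length $f$ in $G$ joins them. For $X\subseteq U$, let $\Phi(X)$ be the smallest interval of $U$ containing all successors in $\Gamma$ of vertices of $X$. Thus $\Phi(X)\subseteq X^+$. Call an interval $X$ of $U$ \emph{tame} if $\Phi^t(X)$ is stable in $\Gamma$ for all $t\ge0$. Call $v\in U$ \emph{alive} if $\{v\}$ is not tame.

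\begin{claim}
The vertices of $U$ that are not alive induce a subgraph of $G$ of bounded chromatic number.
\end{claim}
\begin{proof}[Proof of Claim]
Subintervals of tame intervals are tame. Partition $U$ from left to right: an alive vertex forms a part by itself, and otherwise we take the longest tame interval starting at the current vertex. A tame interval meets at most two parts, for otherwise it would contain a part together with the next vertex. If $X$ is tame then so is $\Phi(X)$. Hence each tame part is stable in $\Gamma$ and has neighbours in at most two later parts.

Colouring the tame parts from right to left, we get a $3$-colouring of their union that is proper in $\Gamma$. In the subgraph of $G$ on this union, colour each increasing path of length $f-1$ by the sequence of colours of its vertices. Lemma~\ref{lem:line} applies, because the ends of an increasing path of length $f$ have different colours.
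\end{proof}

\begin{claim}\label{claim:B}
There is a connected bipartite graph $B$, with minimum degree at least $n$ and no $4$-cycle, whose vertices are alive and pairwise form initial links, and such that $(\{p\})_{p\in V(B)}$ is a $B$-system.
\end{claim}
\begin{proof}[Proof of Claim]
By the previous claim, $G$ has a subgraph $G'$ whose vertices are alive and which has at least $(4n+1)|V(G')|$ edges. Consider the equivalence relation on $V(G')$ generated by having a common predecessor in $G'$. Two consecutive vertices of a class lie in an interval $[a,b]$ whose ends have a common predecessor. So by (C1) and (C2), any two vertices of a class form an initial link, and $\rhd$ is a partial order on each class.

Let $yu$ be an edge of $G'$ such that $u$ is a successor of $y$ but not its last successor in $G'$. There are at least $4n|V(G')|$ such edges. Choose a later successor $x$ of $y$ in $G'$, so that $u\rhd x$ by (C1). Let $c(y,u)$ be a maximal element $c$ of the class with $u\rhd c\unrhd x$. Then $u$ covers $c(y,u)$. By (C3),
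\begin{equation}\label{eq:join}
\text{if $y\ne y'$, every common upper bound $v$ of $c(y,u)$ and $c(y',u)$ in the class satisfies $v\unrhd u$.}
\end{equation}
In particular, $c(y,u)$ and $c(y',u)$ are distinct and incomparable. So we have at least $4n|V(G')|$ distinct pairs $(u,c(y,u))$.

Split $V(G')$ into an upper and a lower side so that at least a quarter of these pairs go from the upper side to the lower side. The resulting bipartite graph has a connected subgraph $B$ with minimum degree at least $n$, and $B$ lies in one class.

Let $cuc'u'$ be a path of $B$ with $c$ lower. We saw that $c$ and $c'$ are incomparable. So are $u$ and $u'$, as both cover $c'$. Now $c\rhd u'$ would give $u\rhd u'$, while $u'\rhd c$ would give $u'\rhd u$ by \eqref{eq:join}. Hence $(c,u,c',u')$ is an N, and $B$ has no $4$-cycle.
\end{proof}

Every path of $B$ of length at most $3$ extends at both ends to a path of length $5$. By (C4) and connectivity, in any $B$-system $(X_p)$ the links along the edges of $B$ are either all final, and we call the system \emph{final}, or all non-final. In the second case, every family of non-empty sets $Y_p\subseteq X_p^+$ is again a $B$-system.

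Fix an upper vertex $o$ of $B$ and $n$ of its neighbours. Any five of them lie in a spider centred at $o$. Choosing one representative from each set of a $B$-system thus gives a configuration on $n$ agents, and (C5) applies to all its restrictions to five agents.

Consider the families $(\Phi^t(\{p\}))_{p\in V(B)}$ for $t=0,1,\dots$. Suppose those up to time $t$ are non-final systems. By (C4), all their sets are stable in $\Gamma$. Since each $p$ is alive, $\Phi^{t+1}(\{p\})$ is non-empty, so the next family is a system. Again since $p$ is alive, its sets cannot be stable forever. Hence some system is final. Choosing representatives at every time, we obtain a run on $n$ agents by (C5).

Take a time at which the representatives carry the configuration $\sigma$ of Lemma~\ref{lem:start}. From this time on, move each representative along its canonical path, $f$ edges at a time, $k-1$ times. The vertices reached are marked, by the definition of $U$. As long as agent $n$ is off, the representatives form a non-final system, so the next move gives a system and a step. By Lemma~\ref{lem:start}, this holds throughout, and agent $1$ is on and displays the successive letters of $w$. By (C5), its link with the representative of $o$ is never initial. The canonical paths of these two representatives therefore contain $P_w$.
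\end{proof}

\section{Good Graphs of Large Chromatic Number}\label{sec:host}

This section proves the converse of Theorem~\ref{thm:sound}.

\begin{theorem}\label{thm:host}
For every $d\ge5$, there is a good graph $G$ with $\chi(G)>d$ such that:
\begin{enumerate}[(i)]
\item if $w$ is a query and $G$ contains $P_w$, then $w$ is a factor of the trace;
\item $G$ is triangle-free, and two successors of a vertex have no other common neighbour.
\end{enumerate}
\end{theorem}

Since $P_w$ can be computed from $w$, Theorems~\ref{thm:sound} and~\ref{thm:host} together give Theorem~\ref{thm:ordered}. The construction combines the shift graphs of Erd\H os and Hajnal \cite{EH} with repeated copying, as in Zykov's graphs \cite{Zykov} and the partite construction of Ne\v set\v ril and R\"odl \cite{NR}.

\subsection{Two tools}

The first tool prevents unrelated paths from being linked by accident. It is an ordered variant of the twincut graphs of Bonnet et al.\ \cite{twincut}.

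\begin{lemma}\label{lem:D}
There are ordered graphs of arbitrarily large chromatic number in which, for every increasing path $a_0\cdots a_{i+1}$ with $i\ge1$, no edge $bb'$ satisfies $a_0\le b<a_i<b'\le a_{i+1}$.
\end{lemma}
\begin{proof}
A single vertex has the property. Let $D$ have the property and $\chi(D)\ge k$. Let $D^0$ be a single vertex, called a \emph{tip}. Obtain $D^{j+1}$ from a copy of $D$ by inserting a copy of $D^j$ just after each vertex $v$, and joining $v$ to all tips of that copy. In a $k$-colouring of $D^k$, every copy of $D$ uses all colours. Pick a vertex of colour $1$ in the outermost copy, a vertex of colour $2$ in the outermost copy inserted after it, and so on. We reach a tip adjacent to all colours. Hence $\chi(D^k)>k$.

Suppose a path and an edge violate the property in $D^k$. Tips have no successors, and every other vertex has all its predecessors in its own copy of $D$. So $a_0,\dots,a_i$ lie in one copy $C$ of $D$. An edge starting in $[a_0,a_i)$ and passing over $a_i$ belongs to $C$, so $b,b'\in C$. As $a_{i+1}\ge b'$, the vertex $a_{i+1}$ is not in the graph inserted after $a_i$, so it is in $C$ too. This contradicts the property of $D$.
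\end{proof}

The second tool provides condition (C3). Fix $d\ge5$. A \emph{point} of length $L$ is a word in $[d]^L$. A \emph{line} is a word in $\{0,\dots,d\}^L$ with exactly one $0$; its $i$-th point is obtained by replacing this $0$ by $i$. Two lines share at most one point.

Let $q,h,L_1,\dots,L_h$ be positive integers. A \emph{leaf} is a sequence $(x_1,\dots,x_h,t)$, where $x_i$ is a point of length $L_i$ and $t\in[4q]$. A \emph{block of depth $i$} is the set of leaves with a given prefix $(x_1,\dots,x_i)$. A \emph{marker of depth $i$} is a sequence $z=(x_1,\dots,x_{i-1},\ell)$, where the $x_j$ are points as before and $\ell$ is a line of length $L_i$. The entries of a marker are its \emph{segments}. The marker $z$ \emph{owns} the $d$ blocks $(x_1,\dots,x_{i-1},x)$ with $x$ a point of $\ell$.

We write $z\rhd z'$ if $z'$ begins with the prefix of a block owned by $z$, and we then say that $z'$ \emph{lies in} this block. Equivalently, at the first segment where they differ, $z$ has a line and $z'$ has one of its points. Note that
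\begin{equation}\label{eq:markerjoin}
\text{if $z'$ and $z''$ lie in different blocks of $z$, and $v\unrhd z'$ and $v\unrhd z''$, then $v\unrhd z$.}
\end{equation}
Indeed, $v$ is not deeper than $z$. If it is less deep, then $z$ lies in the same block of $v$ as $z'$. If it has the same depth, then the two lines share two points, so $v=z$.

\begin{lemma}\label{lem:gadget}
For every $q\ge1$ and every finite non-empty set $\Lambda$, we can choose $h,L_1,\dots,L_h$, and give each marker a label in $\Lambda$ and one leaf in each block it owns, so that:
\begin{enumerate}[(i)]
\item no leaf is given to two markers of the same depth;
\item for every set $I$ containing at least a fraction $1/q$ of the leaves, and every label, some marker with that label has all its leaves in $I$.
\end{enumerate}
\end{lemma}

We call the result a \emph{gadget} for $(q,\Lambda)$. By (i), two markers sharing a leaf are comparable for $\rhd$. The recursion for the parameters resembles that of Hart and Sharir \cite{HS}, and the use of many random levels to beat a union bound follows Chen, Pach, Szegedy, and Tardos \cite{CPST}.

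\begin{proof}
Let $h$ be large. Set $n_h=4q$, and for $i=h,\dots,1$ set $L_i=n_i/(4q)$ and $n_{i-1}=d^{L_i}n_i$. There are $n_0$ leaves. A block of depth $i$ has $n_i$ leaves and is owned by $L_i$ markers. So there are $n_0/(4qd)$ markers of each depth.

Process the markers one by one. Give each a uniformly random label and, in each of its blocks, a uniformly random leaf among those not yet given to a marker of the same depth. Then (i) holds.

Fix a set $I$ as in (ii). Call a marker \emph{heavy} if $I$ has density at least $1/(2q)$ in each of its blocks. Let $\rho_i$ be the density of $I$ in the block of depth $i$ containing a uniformly random leaf. This is a martingale with values in $[0,1]$ and mean at least $1/q$. Hence $\Pr(\rho_{i-1}\ge\frac3{4q})\ge\frac1{4q}$, and the numbers $e_i=\mathbb E(\rho_i-\rho_{i-1})^2$ have sum at most $1$. All blocks of depth $i$ are owned equally often. So by Markov's inequality, at most a fraction $16dq^2e_i$ of the markers of depth $i$ own a block whose density differs by more than $\frac1{4q}$ from that of the enclosing block of depth $i-1$. The number of heavy markers is therefore at least
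\[
A=\Big(\frac h{4q}-16dq^2\Big)\frac{n_0}{4qd}.
\]

At most a fraction $\frac1{4q}$ of the leaves of a block are ever taken by its owners. So, whatever the earlier choices, a heavy marker receives a prescribed label and $d$ leaves of $I$ with probability at least $p=(4q)^{-d}/|\Lambda|$. Thus (ii) fails with probability at most $2^{n_0}|\Lambda|e^{-pA}$, which is less than $1$ for large $h$.
\end{proof}

Let $\pi$ be a linear order of $\{0,\dots,d\}$. Two distinct markers of a gadget have a first segment in which they differ. The linear order $\lex_\pi$ compares them by applying $\pi$ at the first differing position of this segment. The linear order $\col_\pi$ uses the last differing position of this segment instead. Let $\nu$ be the order $0,1,\dots,d$, let $\nu'$ be the order $1,\dots,d,0$, and write $\lambda=\lex_\nu$. Then
\begin{equation}\label{eq:incidence}
z\rhd z'\iff\text{$z$ is before $z'$ in $\lambda$ and $\col_\nu$, and after $z'$ in $\lex_{\nu'}$ and $\col_{\nu'}$.}
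\end{equation}
Indeed, the right-hand side says that $z$ has its $0$ at both the first and the last differing position of the segment.

\subsection{The construction}

Let $\sigma_0,\dots,\sigma_m$ be the run on $d$ agents from Lemma~\ref{lem:counter}, and let $K=(m+1)f+4$. Let $D$ be a graph from Lemma~\ref{lem:D}, with vertex set $[M]$ and with chromatic number very large in terms of $d$ and $K$.

We build graphs $G_0,\dots,G_M$, starting from the empty graph $G_0$, and a gadget $R_c$ for each $c\in[M]$ that has a successor. Every marker of $R_c$ will have a \emph{target}, which is a successor of $c$ in $D$, and a \emph{node} of level $c$. A node of level $c$ consists of the integer $c$ and a function that assigns, to each edge $ab$ of $D$ with $a<b$ and $a<c$, a marker of $R_a$ with target $b$. Under restriction, the nodes form a rooted tree. We order them in depth-first order, with ancestors first.

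A marker $z'$ \emph{follows} a marker $z\in R_a$ with target $b$ if $z'\in R_b$, and the node of $z'$ is a descendant of the node of $z$ and assigns $z$ to $ab$. A \emph{name} is a sequence $z_0\cdots z_K$ of markers, each following the previous one. Every vertex of every $G_c$ will have a name.

\paragraph{Stage $c$}
If $c$ has no successor, let $G_c=G_{c-1}$. Otherwise, let $R_c$ be a gadget for $q=d^{|V(G_{c-1})|}$ whose labels are all triples made of a target, a node of level $c$, and a map $\gamma\colon V(G_{c-1})\to[d]$. Take a disjoint copy of $G_{c-1}$ for each leaf of $R_c$, keeping the names. For each name $z_0\cdots z_K$ with $z_K\in R_c$, add one new vertex $v$ with this name. Let $\gamma$ be the map in the label of $z_K$. For each $i\in[d]$, choose a vertex $y$ of $G_{c-1}$ with $\gamma(y)=i$ whose name ends with $z_0\cdots z_{K-1}$, if there is one. Join $v$ to the copy of $y$ at the leaf of $z_K$ in its $i$-th block. This is $G_c$.

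\medskip

Let $G=G_M$. Each vertex of $G$ is a copy of a vertex added at some stage $c$. Its \emph{address} is the sequence of leaves locating this copy at the later stages, listed from the latest stage to the earliest. A vertex is determined by its name and address. The \emph{node of a vertex} with name $z_0\cdots z_K$ is the node of $z_0$.

\begin{lemma}
We have $\chi(G)>d$.
\end{lemma}
\begin{proof}
Suppose $\gamma_M$ is a $d$-colouring of $G$. For $c=M,\dots,1$, let $\gamma_{c-1}$ be a colouring of $G_{c-1}$ that $\gamma_c$ induces on the largest number of its copies. We choose a marker $z_{cb}\in R_c$ with target $b$ for every edge $cb$ of $D$ with $c<b$, in increasing order of $c$. By Lemma~\ref{lem:gadget}, we can require that its node records all choices made for smaller $c$, that its map is $\gamma_{c-1}$, and that $\gamma_c$ induces $\gamma_{c-1}$ at all its leaves.

The edges of an increasing path of $D$ now spell a sequence of markers, each following the previous one. For an increasing path $Q=c_0\cdots c_K$, let $S(Q)$ be the set of colours that $\gamma_{c_K-1}$ gives to vertices whose names end with the sequence spelled by $Q$.

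Let $c_0\cdots c_{K+1}$ be an increasing path, and let $v$ be the vertex added at stage $c_K$ whose name it spells. Under $\gamma_{c_K}$, the vertex $v$ has a neighbour of every colour in $S(c_0\cdots c_K)$, so its own colour is not in this set. But $G_{c_{K+1}-1}$ contains a copy of $v$ with the same colour, so this colour is in $S(c_1\cdots c_{K+1})$. By Lemma~\ref{lem:line}, $\chi(D)$ is bounded in terms of $d$ and $K$, a contradiction.
\end{proof}

\paragraph{The ordering}
We first define linear orders $<_0,\dots,<_K$ on the markers of each gadget. For $0\le i\le m$, write $\sigma_i=(\pi_1,\dots,\pi_s)$. The orders $<_{if},\dots,<_{if+f-1}$ are
\[
\lambda,\bar\lambda,\lambda,\bar\lambda,\lambda,\lambda,\lambda,\bar\lambda,\ \ \mu_1,\bar\mu_1,\ \dots,\ \mu_{s+5},\bar\mu_{s+5}.
\]
Here $\mu_1$ is $\lambda$ if $i=0$ and $\bar\lambda$ otherwise, $\mu_2$ is $\lambda$ if $i=m$ and $\bar\lambda$ otherwise, and
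\[
(\mu_3,\dots,\mu_{s+5})=(\lex_{\nu'},\col_\nu,\col_{\nu'},\lex_{\pi_1},\dots,\lex_{\pi_s}).
\]
The last five orders are $\lambda,\bar\lambda,\lambda,\bar\lambda,\lambda$. Observe that $<_t,<_{t+1},<_{t+2}$ agree on a pair of distinct markers only if $t\equiv4\pmod f$, since any other three consecutive orders include an order and its reverse.

We order the vertices of $G$ by the first of the following items on which they differ, where $z_0\cdots z_K$ is the name:
\begin{enumerate}
\item the node;
\item the markers $z_0,\dots,z_{K-1}$ in turn, comparing $z_j$ by $<_{K-j}$;
\item the address, lexicographically, for arbitrary fixed orders of the leaves;
\item the marker $z_K$, compared by $<_0$, which is $\lambda$.
\end{enumerate}
Agreement on earlier items ensures that the markers being compared are in the same gadget, and that the addresses being compared have the same length.

Each edge joins a vertex named $z_0\cdots z_K$ to a vertex named $z_1\cdots z_{K+1}$. The node of the second is a proper descendant of the node of the first, so the second is the successor, and the vertices with a given node form a stable interval. The address of the successor is a prefix of the address of the predecessor. We also have the following two facts.
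\begin{enumerate}[(F1)]
\item All successors of a vertex $y$ are added at the same stage. They have the same address, and their names differ only in the last marker. These markers share the leaf locating $y$ at that stage. So the last marker $z$ of an earlier successor and the last marker $z'$ of a later one satisfy $z\rhd z'$, and $z'$ lies in the block of $z$ containing this leaf.
\item The predecessors of a vertex are located in distinct blocks of its last marker.
\end{enumerate}

\subsection{Checking the conditions}

A window $a_0\cdots a_r$ \emph{spells} a sequence $z_0\cdots z_{K+r}$, in which $a_t$ has name $z_t\cdots z_{t+K}$. Suppose another window $b_0\cdots b_r$ spells $z'_0\cdots z'_{K+r}$, and the first index $j\ge t$ with $z_j\ne z'_j$ satisfies $t<j<t+K$. By the definition of the ordering,
\begin{equation}\label{eq:sign}
a_t<b_t\iff z_j<_{K+t-j}z'_j.
\end{equation}
Say that two vertices have \emph{age} $i\in\{0,\dots,m\}$ if the first index $j\ge2$ at which their names differ is $K-if$. Note that this index is greater than $r$.

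\begin{lemma}\label{lem:decode}
For every marking of $G$, any two linked vertices have an age.
\end{lemma}
\begin{proof}
Use the notation above for their windows, and let $\alpha_t$ and $\beta_t$ be the nodes of $a_t$ and $b_t$. As the windows are parallel, $\alpha_t\le\beta_{t+1}$ and $\beta_t\le\alpha_{t+1}$. In particular $\beta_{r-1}$ lies between $\alpha_{r-2}$ and its descendant $\alpha_r$, so it is in the subtree of $\alpha_{r-2}$. Hence the nodes $\alpha_t,\beta_t$ with $t\le r-2$ lie on one branch, where they are ordered by level. Their levels form two increasing paths of $D$.

Suppose $\alpha_t<\beta_t$ for some $2\le t\le r-3$. We have $\alpha_0\le\beta_{t-1}\le\alpha_t<\beta_t\le\alpha_{t+1}$, so Lemma~\ref{lem:D} gives $\beta_{t-1}=\alpha_t>\alpha_{t-1}$. Repeating this, we get $\alpha_1<\beta_1$ and $\alpha_2<\beta_2$. This is impossible, as the signs at times $1$ and $2$ differ. By symmetry, $\alpha_t=\beta_t$ for $2\le t\le r-3=f$. The nodes $\alpha_t$ and $\alpha_{t+1}$ determine $z_t$, so $z_t=z'_t$ for $2\le t<f$.

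Suppose $z_t=z'_t$ for all $2\le t\le K+3$. Then $a_2,b_2$ have the same name, and so do the distinct vertices $a_3,b_3$. Both pairs are ordered by their addresses, and those at time $3$ are prefixes of those at time $2$. So the signs at times $2$ and $3$ agree, a contradiction.

Thus the first index $j\ge2$ with $z_j\ne z_j'$ satisfies $f\le j\le K+3$, and \eqref{eq:sign} applies at times $4,5,6$. The signs at these times agree, so $f$ divides $K-j$. As $-3\le K-j\le mf+4$, the lemma follows.
\end{proof}

Let $u<v$ be linked with age $i$, and let $j=K-if$. By \eqref{eq:sign}, the link is initial exactly when $i=0$, and final exactly when $i=m$. The sign at time $4$ shows that $z_j$ is before $z'_j$ in $\lambda$. By \eqref{eq:incidence}, $u\rhd v$ if and only if $z_j\rhd z'_j$.

Conversely, suppose two marked vertices have age $i$ and their names also agree at indices $0$ and $1$. Their windows have the same node at each time, so they are parallel. By \eqref{eq:sign}, the two vertices are linked if $i\ge1$. If $i=0$, they are linked provided they have the same address, since then the sign at time $0$ is given by $<_0$.

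\begin{proof}[Proof of Theorem~\ref{thm:host}]
Fix any marking of $G$. We check the six conditions, and then (i) and (ii).

\smallskip\noindent\emph{Condition (C1).}
By (F1), all vertices of $[a,b]$ have the same node, the same first $K$ markers, and the same address. So the interval is stable and its marked vertices form initial links. Also (F1) gives $a\rhd b$.

\smallskip\noindent\emph{Condition (C2).}
The three names agree at indices $2,\dots,K-1$, and their last markers increase in $\lambda$. So $u$ and $v'$ have age $0$. Their signs at times $0,1,2$ are $+,-,+$ by transitivity, and this alternation gives the inequality required of parallel paths for $t=0,1$. From time $2$ on, the nodes agree and \eqref{eq:sign} applies. Hence $uv'$ is an initial link.

\smallskip\noindent\emph{Condition (C3).}
The last markers of $u,v,x,x'$ are in one gadget, are distinct for distinct vertices, and determine $\rhd$. By (F1) and (F2), those of $x$ and $x'$ lie in different blocks of that of $u$. Now apply \eqref{eq:markerjoin}.

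\smallskip\noindent\emph{Conditions (C4) and (C5).}
Call the sequence of all segments of $z_2,\dots,z_K$ the \emph{tail} of a vertex. For linked vertices, $u\rhd v$ means that, at the first place where their tails differ, $u$ has a line and $v$ has one of its points.

Let $(x,u,x',u')$ be an N. Consider the first place where the four tails do not all agree, and group the vertices by their segment there. A vertex outside a group relates in the same way to all its members. No set of two or three vertices of an N has this property. So the four segments are distinct: those of $u,u'$ are lines, and those of $x,x'$ are points. The segment of $u$ is the unique line through the two points, and the segment of $x'$ is the unique point on the two lines. Thus, for each of $u$ and $x'$, the tail up to and including this place is determined by the other three vertices.

In a system as in (C4) or (C5), it follows that all these N's have the same distinguished place, and so all their links have the same age $i$. Let $j=K-if$. Moreover, if $p$ is not a leaf of the path or spider, all vertices of $X_p$ have the same tail up to and including that place. All vertices of the system have the same $z_2$, so no increasing path of length $f$ joins two of them.

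Suppose $i<m$, and let $p$ not be a leaf. The last vertex of an increasing path of length $f$ from $X_p$ has a name beginning with $z_f\cdots z_{j-1}$, followed by a marker whose segments are prescribed up to the distinguished place. Markers at this index are compared by $<_{(i+1)f}$, which is the lexicographic order $\lambda$. So the vertices with such names form an interval, and this interval contains $X_p^+$. Therefore vertices from the different sets $X_p^+$ in (C4) and (C5) are linked with age $i+1$, and they first differ in the same segments as before. This proves (C4).

In (C5), the distinguished segment of $X_o$ is a line, and those of the $X_{p_1},\dots,X_{p_5}$ are five of its points. These correspond to five elements of $[d]$, and $\lambda$ orders the points as these elements. The order $\lex_\pi$ restricts to $\pi$ on a line and its points. So $\sigma$ is the restriction of $\sigma_i$ to these five agents and, if $i<m$, then $\sigma'$ is the corresponding restriction of $\sigma_{i+1}$. This proves (C5).

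\smallskip\noindent\emph{Condition (C6).}
By Lemma~\ref{lem:decode}, $a_t$ and $b_t$ have the same node, and $z_j\ne z_j'$ for some $r<j\le K$. An edge $a_tb_{t+1}$ or $b_ta_{t+1}$ would force $z_j=z'_j$.

\smallskip\noindent\emph{Property (i).}
Suppose $G$ contains $P_w$, with paths $a_0a_1\cdots$ and $b_0b_1\cdots$. Take windows along these paths. For $0\le t<|w|$, the pair $a_{tf}\rhd b_{tf}$ is a non-final link. If the first has age $i$, then these links have ages $i,i+1,\dots$, and their names first differ in the same two markers. These markers first differ in a line and its $p$-th point, for some $p\in[d]$. So agent $p$ displays $w$ in $\sigma_i,\sigma_{i+1},\dots$, and Lemma~\ref{lem:counter} applies.

\smallskip\noindent\emph{Property (ii).}
Let $u<x$ be successors of $y$. As $[u,x]$ is stable, $G$ is triangle-free, and a common neighbour of $u$ and $x$ is a common successor or a common predecessor. There is no common successor, because their last markers differ. By (F1), every common predecessor is located in the block of the last marker of $u$ in which that of $x$ lies. By (F2), it is $y$.
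\end{proof}

\section{From Ordered Graphs to Tournaments}\label{sec:tournaments}

A tournament comes with no ordering, so we add vertices that force one. The idea of fixing the order of two vertices by placing a suitable tournament between them is familiar from the heavy arcs of \cite{heroes,KN} and from the hardness proof in \cite{AC}.

Let $Z$ be the ordered graph on $[33]$ with edges $\{3i-2,3i\}$ for $i\in[11]$. Thus $T(Z)=C_1\Ra\cdots\Ra C_{11}$, where each $C_i$ is a directed triangle and all arcs between triangles go forward.

A \emph{padding} of an ordered graph $F$ is an ordered graph that contains $F$ as an induced subgraph and has the following features. Each $p\in V(F)$ has a chosen successor $p^+$. For every edge $ab$ with $a<b$ that is in $F$ or is of the form $pp^+$, there is an induced copy of $Z$ between $a$ and $b$, with no vertex and no neighbour in $V(F)\cup\{b\}$.

\begin{lemma}\label{lem:rigid}
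Let $G$ be a graph from Theorem~\ref{thm:host}, and let $F^*$ be a padding of $F$. If $T(G)$ contains $T(F^*)$, then $G$ contains $F$.
\end{lemma}
\begin{proof}
Suppose first that $T(G)$ contains $a\Ra(C_1\Ra\cdots\Ra C_5)\Ra b$, for directed triangles $C_i$. We claim that $a<b$. Otherwise, every vertex of every $C_i$ is a predecessor of $a$ or a successor of $b$. Each $C_i$ contains an edge of $G$, and $G$ is triangle-free, so $C_i$ contains a successor $b_i$ of $b$. By Theorem~\ref{thm:host}(ii), a vertex of $C_3$ is adjacent to at most one of $b_1,b_2$, so it comes after one of them. Likewise it comes before one of $b_4,b_5$. So $C_3$ lies between two successors of $b$, contradicting (C1).

Now suppose $a\Ra T(Z)\Ra b$ in $T(G)$. Applying the claim twice, every vertex of $C_6$ comes after $a$ and before $b$. So $a<b$, and $[a,b]$ is not stable.

Consider a copy of $T(F^*)$ in $T(G)$. By the above, the ends of each edge of $F$, and of each edge $pp^+$, keep their order. So these are edges of $G$. Suppose that $q$ is before $p$ in $F$ but after $p$ in $G$. Then $qp$ is not an edge of $F$, so the arc goes from $q$ to $p$, and $q$ is a successor of $p$ in $G$. The copy of $Z$ for the edge $pp^+$ satisfies $q\Ra T(Z)\Ra p^+$. So $[q,p^+]$ is not stable, contradicting (C1). Hence all of $F$ keeps its order.
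\end{proof}

To find paddings, we use a standard argument on intervals.

\begin{lemma}\label{lem:long}
For every ordered graph $G$ and $k\ge1$, there is a set $V$ with $\chi(G[V])\ge\chi(G)/(2k)$ such that, for every edge of $G[V]$, the vertices of $G$ strictly between its ends induce a graph of chromatic number at least $k$.
\end{lemma}
\begin{proof}
Partition $G$ greedily into intervals of chromatic number exactly $k$, except that the last may have less. Colour each interval with $k$ colours, using one palette for the odd intervals and another for the even ones. Let $V$ be the colour class of largest chromatic number. Every edge in $V$ passes over a whole interval.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cH_0$ consist of the following tournaments:
\begin{itemize}
\item $T(F^*)$, for every $F\in\cF_0$ and every padding $F^*$ of $F$ with at most $35|V(F)|^2$ vertices;
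\item every tournament with at most $\ell_0$ vertices and clique number at least $3$.
\end{itemize}
For a query $w$, obtain $P_w^*$ from $P_w$ by extending both paths by one vertex, with sign $+$, and then inserting a copy of $Z$, with no further edges, between every two consecutive times. This is a padding of $P_w$. Let $H_w=T(P_w^*)$. It suffices to show that $H_w$ satisfies (i) if $w$ is a factor of the trace, and (ii) otherwise.

Suppose $w$ is not a factor, and let $G$ be given by Theorem~\ref{thm:host}. As $G$ is triangle-free, $\diomega(T(G))\le2$, and $\dic(T(G))>d/2$ by Proposition~\ref{prop:NSS}. Since $G$ contains neither $P_w$ nor a member of $\cF_0$, Lemma~\ref{lem:rigid} gives $T(G)\in\Forb(\cH_0\cup\{H_w\})$. This is (ii).

\medskip

Suppose now that $w$ is a factor. By Theorem~\ref{thm:Crew}, every tournament in $\Forb(\cH_0\cup\{H_w\})$ has a backedge graph with clique number less than $c_0$. So it is enough to bound $\chi(G)$ in terms of $\omega(G)$ for ordered graphs $G$ with $T(G)\in\Forb(\cH_0\cup\{H_w\})$. By induction on $\omega(G)$, we may assume that every neighbourhood in $G$ has chromatic number at most some constant $\tau$. Suppose that $\chi(G)$ is very large.

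By Lemma~\ref{lem:long} with $k=2\tau+1$, every set of large chromatic number contains an edge and, between its ends, a vertex adjacent to neither. Split such a set into eleven intervals of large chromatic number, and find such a triple in each, avoiding the neighbours of the triples already found. This gives an induced copy of $Z$. Hence we can fix $k$ so that every set of chromatic number at least $k$ contains an induced $Z$, even after we delete the closed neighbourhoods of as many vertices as there are in the largest member of $\cH_0\cup\{H_w\}$.

Let $V_1$ be given by Lemma~\ref{lem:long} for $G$ and $k$. Let $V_2$ be the set of vertices of $V_1$ with a successor in $V_1$; the set $V_1\setminus V_2$ is stable. The graph $G[V_2]$ is good. Otherwise it has an induced subgraph $F\in\cF_0$, and by choosing successors in $V_1$ and copies of $Z$ we find a padding of $F$ in $G$ whose tournament is in $\cH_0$.

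Let $V_3$ be given by Lemma~\ref{lem:long} for $G[V_2]$ and $k+2$. As the query $w$ does not contain the starting state, the trace has a factor $w'$ obtained from $w$ by adding one letter at each end. By Theorem~\ref{thm:sound}, $G[V_3]$ contains $P_{w'}$. Let $a_0a_1\cdots$ and $b_0b_1\cdots$ be its paths, and consider the times $t$ from $f$ to $(|w|+1)f+4$. The signs at these times are those of $P_w^*$.

Apply (C6) in $G[V_2]$, with windows along the two paths. At each of these times, the interval of $V_2$ with ends $a_t,b_t$ is stable, and $a_tb_{t+1}$ and $b_ta_{t+1}$ are not edges. By the choice of $V_3$, the \emph{gap} formed by the vertices of $V_2$ strictly between $\max(a_t,b_t)$ and $\min(a_{t+1},b_{t+1})$ has chromatic number at least $k$. An edge from time $t$ to a time $t'\ge t+2$ would place a whole gap between two successors of one vertex, contradicting (C1). So the two subpaths induce no further edge.

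Finally, choose an induced copy of $Z$ in each gap, avoiding the neighbours of the two subpaths and of the earlier copies. We obtain $P_w^*$ as an induced subgraph of $G$. So $T(G)$ contains $H_w$, a contradiction. This proves (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Take $k=|\cH_0|+1$. The set $\cH_0\cup\{H_w\}$ is both heroic and $\dic$-bounding in case (i), and neither in case (ii). Given a computable bound, we could search in parallel for an occurrence of $w$ in the trace and for a tournament of $\Forb(\cH_0\cup\{H_w\})$ exceeding the bound. Exactly one search would succeed, which would decide whether $w$ is a factor.
\end{proof}

\section{Open Problems}\label{sec:open}

Heroic sets of size one can be recognised using \cite{heroes}. We made no attempt to keep $\cH_0$ small.

\begin{problem}
What is the least $k$ for which it is undecidable whether a set of $k$ tournaments is heroic?
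\end{problem}

For $\dic$-boundedness, our proof says nothing about a single excluded tournament. Aubian and Coulomb \cite{AC} conjecture that this case reduces to excluding a single induced ordered graph.

\begin{problem}
Is it decidable whether a given tournament is $\dic$-bounding?
\end{problem}

Our reduction shows that recognising finite heroic sets is $\Sigma^0_1$-hard, while the definition places the problem in $\Sigma^0_2$.

\begin{problem}
Is recognising finite heroic sets of tournaments $\Sigma^0_2$-complete?
\end{problem}

Lastly, the conditions of Definition~\ref{def:good} compare paths that may be far apart in the graph, and we use this in an essential way.

\begin{problem}
Is it decidable whether forbidding a given finite set of connected ordered subgraphs bounds the chromatic number?
\end{problem}

\end{document}
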